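\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tD}{\tilde{\mathbf D}}
\newcommand{\tE}{\tilde{\mathbf E}}
\newcommand{\I}{\mathrm I}
\newcommand{\mc}{M_{\C}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\contr}{contr}

\title{Lines on polarized $K3$-surfaces with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $D\ge6$, $D\ne9$, we find the maximal number of lines on a complex
$K3$-surface of degree~$2D$ in $\mathbb P^{D+1}$ with at worst simple
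singularities: it equals Degtyarev's maximum for smooth surfaces. In degrees
$10$ and~$18$, the only ones that remain open, we obtain weaker bounds. In
infinitely many degrees the maximum is attained by smooth surfaces only, and in
infinitely many others it is also attained by a surface with singular points.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is~$\C$.

\subsection{The problem}
By a \emph{model} of degree~$2D$ we mean a $K3$-surface~$X$ with a nef
class~$h$, $h^2=2D$, such that $|h|$ maps $X$ birationally onto its image in
$\PP^{D+1}$. The image has at worst simple singularities. The \emph{degree} of
a class is its product with~$h$. Irreducible curves of degree~$1$ and~$0$ are
called \emph{lines} and \emph{exceptional curves}, and their numbers are
denoted by~$N$ and~$r$, respectively. The model is \emph{smooth} if $r=0$.

The maximum $\mc(D)$ of~$N$ over all smooth models was computed by
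Degtyarev~\cite[\S\,1.4 and \S\,4.2]{D} (see~\cite{DIS} for $D=2$). For
$D\le20$ it is
\[
\begin{array}{r|ccccccccccc}
D&2&3&4&5&6&7&8&9&10&14&\text{else}\\\hline
\mc(D)&64&42&36&30&36&30&32&25&25&28&24
\end{array}
\]
For $D>20$, it is $24$ if $D\equiv1\bmod3$, $D\equiv2\bmod4$, or $D=39$.
Failing that, it is $22$ if $D\equiv0\bmod4$, $D\equiv2\bmod5$, or $D\le45$,
and it is $21$ in the remaining cases.

These bounds do not carry over to $r>0$ by deformation, because smoothing a
singular point may destroy the lines through it. The case $r>0$ has been
studied at the two ends of the range. In three computer aided papers
\cite{DR4,DR6,DR8}, Degtyarev and Rams proved that $N\le52$, $36$, $32$ for
$D=2$, $3$,~$4$, respectively. Rams and Sch\"utt~\cite{RS2} proved that
$N+r\le24$ for $D\gg0$, remarking that $D>42$ suffices. The introduction
to~\cite{DR6} mentions the conjecture that exceptional curves reduce the
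maximal number of lines in the higher degrees as well.

\subsection{Principal results}
We remove the smoothness hypothesis from the bound of~\cite{D} in all but two
of the remaining degrees.

\begin{theorem}[see \S\ref{s.proofs}]\label{th.main}
Let $D\ge6$, $D\ne9$. Then a $K3$-surface of degree~$2D$ in $\PP^{D+1}$ with at
worst simple singularities contains at most $\mc(D)$ lines. This bound is sharp
for each such~$D$.
\end{theorem}

This is a consequence of the following estimates.

\begin{theorem}[see \S\ref{s.proofs}]\label{th.sing}
For a model of degree $2D$ with $r>0$, one has
\[
\begin{array}{r|cccccccc}
D&5&6&7&8&9&10&11,\dots,20&\ge21\\\hline
N\le&34&32&30&29&27&25&24&22
\end{array}
\]
Moreover, $N\le21$ if $D\ge51$ and $D\not\equiv1\bmod3$.
\end{theorem}

For $D\ge11$, the classification in~\cite{D} therefore extends as well: a model
with more than $24$ lines is smooth, and hence it is the surface of degree~$28$
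with $28$ lines.

For $D=5$ and~$9$ we fall short of Theorem~\ref{th.main}. We only show that the
maximum over all models lies between $30$ and~$34$ for $D=5$ and between $25$
and~$27$ for $D=9$.

The conjecture above, if read as a strict inequality, holds in infinitely many
degrees and fails in infinitely many others.

\begin{addendum}[see \S\ref{s.examples}]\label{ad.main}
Every model with $\mc(D)$ lines is smooth if $D=6,8,14$, or if $D\ge21$ and
$\mc(D)=24$. On the other hand, there is a model with $r>0$ and $N=\mc(D)$ if
$D=10$, $D=12$, or $D\equiv11\bmod30$ and $D>45$.

The bounds of Theorem~\ref{th.sing} are sharp for $D=10,12$, for $D\ge21$ with
$D\equiv1\bmod3$, and for $D\ge51$ with $D\equiv2\bmod3$.
\end{addendum}

\subsection{Contents of the paper}
The tools are collected in \S\ref{S.prelim} and \S\ref{S.pencils}. The
subdivision of a graph of lines into fiber components and sections of a pencil,
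and the case distinction according to the smallest fiber, are taken
from~\cite{D}. Extended Fano graphs come from~\cite{DR8}. The use of
Mordell--Weil groups in this problem follows~\cite{RS1}, and
Lemma~\ref{lem.BMY} is a variant of Miyaoka's estimate~\cite{M}.

In \S\ref{S.small} we treat $5\le D\le9$, relying on the classification
in~\cite{D}. In \S\ref{S.astral} and \S\ref{S.le} we prove the bounds $25$
and~$24$, and in \S\ref{S.large} the bounds $22$ and~$21$. These three sections
use no machine computation, either directly or by reference. They rest on the
observation that an exceptional curve is one more vertex in a lattice of rank
at most~$20$. This extra vertex forces the relevant Mordell--Weil groups to have
rank at most~$1$, and then the group law controls the graph. The proofs are
completed in \S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

From now on, $(X,h)$ is a model with $D\ge5$. A \emph{root} is a class of
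square~$-2$.

\subsection{Extended Fano graphs}
By Saint-Donat~\cite{SD}, a nef class~$h$ of square $2D\ge10$ defines a model if
and only if
\begin{equation}\label{eq.SD}
\text{there is no $f\in\NS(X)$ with $f^2=0$ and $\deg f\in\{1,2\}$.}
\end{equation}
The Hodge index theorem gives
\begin{equation}\label{eq.Hodge}
2D\,A^2\le(\deg A)^2\qquad\text{for all $A\in\NS(X)\otimes\Q$.}
\end{equation}
It follows that lines and exceptional curves are smooth rational curves, and
that the product of two distinct ones is $0$ or~$1$. Their incidence graph is
the \emph{extended Fano graph}. All subgraphs are induced. A graph is
\emph{subcubic} if all valencies are at most~$3$.

A subgraph~$\Sigma$ is \emph{affine} if it is an affine Dynkin diagram. Since
$\rank\NS(X)\le20$, every subgraph with at least $20$ vertices contains an affine
one. An affine subgraph supports a fiber~$F$ of a genus one pencil, and its
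\emph{degree} is $\deg F\ge3$. If all vertices are lines, the degree is $m$ for
an $m$-gon, $2m-2$ for $\tD_m$, and $12$, $18$, $30$ for $\tE_6$, $\tE_7$,
$\tE_8$. Each exceptional vertex lowers the degree by its multiplicity in~$F$.

\subsection{Smoothing a node}

\begin{lemma}\label{lem.smoothing}
Suppose that $e$ is the only exceptional curve on~$X$. Then the graph of the
lines disjoint from~$e$ is the graph of all lines of a smooth model of the same
degree and of Picard rank at most~$19$.
\end{lemma}

\begin{proof}
The primitive sublattice $e^\perp\subset\NS(X)$ contains~$h$,
satisfies~\eqref{eq.SD}, and has no roots of degree~$0$. By the surjectivity of
the period map, it is the N\'eron--Severi lattice of a smooth model, whose lines
are the roots of degree~$1$ in~$e^\perp$. On~$X$, such a root is an effective
divisor $l+me$, where $l$ is a line. Since $2m=l\cdot e\le1$, we have
$m=l\cdot e=0$.
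\end{proof}

\subsection{An orbifold inequality}

\begin{lemma}[cf.~\cite{M}]\label{lem.BMY}
If the extended Fano graph has no triangles, then
\[
\frac{12DN}{12D+N}+r\le24.
\]
\end{lemma}

\begin{proof}
The vertices form a divisor with simple normal crossings. Let $A=\sum a_vv$ with
rational $a_v\in[0,1]$. Langer's inequality~\cite[Theorem~0.1]{L} states that
$(K_X+A)^2\le3e_{\mathrm{orb}}(X,A)$ for a log canonical pair such that a
multiple of $K_X+A$ is effective. In our case,
\[
e_{\mathrm{orb}}(X,A)=24-2\sum_v a_v+\sum_{\text{edges }uv}a_ua_v
=24-\sum_v(2a_v-a_v^2)+\tfrac12A^2,
\]
so that $\sum(2a_v-a_v^2)\le24+\frac16A^2$. Take $a_v=1$ for the exceptional
curves and $a_v=12D/(12D+N)$ for the lines, and estimate $A^2$
by~\eqref{eq.Hodge}.
\end{proof}

\section{Elliptic pencils}\label{S.pencils}

\subsection{Mordell--Weil groups}
We recall some standard facts, see~\cite{SS}. Let $F$ be the fiber class of a
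genus one pencil on~$X$. The Euler numbers of the singular fibers add up
to~$24$. A singular fiber with $m$ components has Euler number $m$ if it is
multiplicative (type~$\I_m$) and $m+1$ if it is additive.

The lattice $W:=F^\perp/\Z F$, where $F^\perp\subset\NS(X)$, is negative
definite of rank at most~$18$. The \emph{norm} of $w\in W\otimes\Q$ is $-w^2$.
The fiber components generate a root lattice $R\subset W$, and each root of~$W$
is an integral combination of components of a single fiber.

If the pencil has a section, its Mordell--Weil group is $\MW\cong W/R$. It maps
to the component group of each fiber~$f$, which is the discriminant group of the
corresponding summand of~$R$. An element is \emph{trivial at~$f$} if its image
is zero. For two disjoint sections $c,c'$, the vector $c-c'$ has norm~$4$.
Denoting by $\contr_f$ the norm of its projection to the span of the components
of~$f$, we have
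\begin{equation}\label{eq.height}
\sum_f\contr_f\le4,\quad\text{with equality if and only if $c-c'$ is torsion in $\MW$.}
\end{equation}
For $\I_m$ and two components at distance~$i$, the contribution is $i(m-i)/m$.
For~$\I_m^*$, the sections meet leaves of~$\tD_{m+4}$. We call two sections
\emph{siblings} if they meet the same leaf, \emph{cousins} if they meet distinct
leaves at the same branch vertex, and \emph{remote} otherwise. The contributions
are $0$, $1$, and $1+m/4$, respectively. In all cases, $\contr_f$ is at most a
quarter of the Euler number of~$f$, and it is strictly less if $f$ is additive.

We also use the following facts.
\begin{enumerate}
\item[(T1)] Distinct sections that differ by torsion are disjoint. The torsion
subgroup injects into the component group of each additive fiber, and this
group has order at most~$4$.
\item[(T2)] The torsion subgroup is cyclic of order at most~$8$, or
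$\Z/2\oplus\Z/2m$ with $m\le3$, or $(\Z/3)^2$, or $(\Z/4)^2$, see~\cite{Sh}.
\item[(T3)] If $\MW\supset(\Z/2)^2$, then all singular fibers are of types
$\I_{2m}$ or $\I_{2m}^*$, and this subgroup has nonzero image in each of their
component groups.
\end{enumerate}
Finally, points $P_i$, $i\in\Z/m$, of a Euclidean space such that
\begin{equation}\label{eq.simplex}
|P_{j+i}-P_j|^2=i(m-i)/m,\qquad 0\le i<m,
\end{equation}
are affinely independent, being congruent to the origin and the fundamental
weights of~$\mathbf A_{m-1}$. The same holds if only some of the points are
given.

\subsection{The pencil of an affine subgraph}
Let $\Gamma$ be a subgraph of the extended Fano graph, with $n$ vertices. Let
$\Sigma\subset\Gamma$ be affine, with fiber class~$F$ and degree~$d$. A
vertex~$v\in\Gamma$ is \emph{vertical} if $v\cdot F=0$ and \emph{horizontal}
otherwise. A fiber is \emph{full} if all its components belong to~$\Gamma$. Put
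\[
s:=\#\{\text{horizontal vertices}\},\qquad p:=\#\{\text{full fibers}\},\qquad
t:=s+p+18-n.
\]
This notation always refers to the affine subgraph under discussion.

\begin{lemma}\label{lem.pencil}
The following statements hold.
\begin{enumerate}
\item One has $n-s\le24$ and $t\ge0$. If there is a section, then
$\rank\MW\le t$. If $\rank\MW=t$, then $\rank R=18-t$ and each reducible fiber
has at most one component outside~$\Gamma$.
\item If $\Sigma$ is a tree and the pencil has at least five sections, then
$\MW$ is infinite and $t\ge1$.
\item Let $B$ be the sum of the horizontal vertices and $M:=B\cdot F$. Then
\[
DM^2\le dM\deg B-\tfrac12d^2B^2.
\]
In particular, $s\le M\le d^2/(D-d)$ if $D>d$. If $s=d^2/(D-d)$, then the
horizontal vertices are pairwise disjoint lines, they are sections, and
$sh-dB\in\Q F$.
\item If $d\ge5$, then $p\le4$. If $\Gamma$ has an exceptional vertex and all
its affine subgraphs have degree at least~$6$, then $p\le3$.
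\end{enumerate}
\end{lemma}

\begin{proof}
The singular fibers have at most $24$ components, and the vertical vertices
span a sublattice of~$R$ of rank $n-s-p=18-t$. This gives~(1), and (2) follows
from~(T1). The class $Mh-dB$ is orthogonal to~$F$, so its square is nonpositive
and vanishes only if the class is in~$\Q F$. Since $\deg B\le s\le M$ and
$B^2\ge-2s$, we get~(3).

If $d\ge5$ or $d\ge6$, each full fiber has Euler number at least $5$ or~$6$,
respectively. Suppose that $d\ge6$ and $p=4$. Then the full fibers are of types
$\I_6$ or $\I_0^*$, they consist of lines, and there are no other singular
fibers. An exceptional vertex is therefore horizontal, and it is the center of
a subgraph $\tD_4$ of degree~$4$. This proves~(4).
\end{proof}

\subsection{Sparse graphs}
In a subcubic graph of girth at least~$7$, any two adjacent trivalent vertices
form, together with their neighbors, a subgraph~$\tD_5$. Its horizontal
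vertices are pairwise disjoint sections, at most two at each leaf.

We call $\Gamma$ \emph{sparse} if it is subcubic, has girth at least~$7$, and
has no adjacent trivalent vertices. In a sparse graph, each affine subgraph has
at least seven vertices, and the horizontal vertices of a subgraph $\tD_6$ or
$\tE_6$ are sections.

\begin{lemma}\label{lem.sparse}
A sparse graph~$\Gamma$ with $n\ge20$ contains a subgraph $\tD_6$ with $s\le4$,
or a subgraph $\tE_6$ with at most one section at each leaf, or an affine
subgraph with $s\le2$.
\end{lemma}

\begin{proof}
Two trivalent vertices at distance~$2$ give the first case. Suppose that there
is no such pair. A trivalent vertex without a neighbor of valency~$1$ gives the
second case. Otherwise, each component of~$\Gamma$ is a path or a cycle with some
vertices of valency~$1$ attached. Take a component containing an affine
subgraph. If it has at most one trivalent vertex, that subgraph has $s\le2$. If
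it has more, two closest trivalent vertices are the branch vertices of a
subgraph $\tD_m$ with $s\le2$.
\end{proof}

\begin{lemma}\label{lem.translation}
If $\rank R=18$ and all components of the reducible fibers are lines, then all
sections have the same degree.
\end{lemma}

\begin{proof}
For a translation~$g$, the class $g^*h-h$ is orthogonal to all fiber components.
Hence it is a multiple of~$F$, and it vanishes because $(g^*h)^2=h^2$.
\end{proof}

\begin{lemma}\label{lem.three}
Let $\Gamma$ be sparse, with exactly one exceptional vertex, and let
$\Sigma\cong\tD_6$ or $\tE_6$ have $s\ge2$. Then $p\le2$.
\end{lemma}

\begin{proof}
Otherwise $\rank R=18$, there are three full fibers with seven vertices each,
and there are no other reducible fibers. The difference of two horizontal
vertices has order $2$ or~$3$. It is nontrivial at each full fiber, by~(T1) or
because a vertex of a cycle has at most one neighbor off the cycle. Hence the
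three fibers have the same type. As they have the same degree, they consist of
lines. The exceptional vertex is thus a section, contrary to
Lemma~\ref{lem.translation}.
\end{proof}

\section{Small degrees}\label{S.small}

\begin{proposition}\label{prop.small}
If $r>0$, then $N\le34$, $32$, $30$, $29$, $27$ for $D=5$, $6$, $7$, $8$,~$9$,
respectively.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the whole extended Fano graph. If it has a triangle, then
$s\le4$ and $n\le28$ by Lemma~\ref{lem.pencil}, so that $N\le27$. If it has no
triangles and $r\ge2$, then Lemma~\ref{lem.BMY} gives $N\le264D/(12D-22)$, that
is, $N\le34$, $31$, $29$, $28$,~$27$.

Let $r=1$, and let $l_1,\dots,l_k$ be the lines meeting the exceptional
curve~$e$. Applying~\eqref{eq.Hodge} to $ke+2\sum l_i$, we get $D(k-4)\le k$.
Thus $k\le5$, and $k\le4$ if $D\ge6$.

According to~\cite[Table~1 and \S\,1.4]{D}, a smooth model of Picard rank at
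most~$19$ has at most $28$, $28$, $26$, $24$, $24$ lines for $D=5,\dots,9$. The
only exception is a graph $\Phi_{25}$, with $25$ vertices and girth~$5$, for
$D=8,9$. By Lemma~\ref{lem.smoothing}, these bounds apply to $N-k$, which
settles $D\le8$.

Let $D=9$. If $\Gamma$ has an affine subgraph with $d\le4$, then $s\le3$ and
$n\le27$. If it has one with $d=5$, then $s\le6$, $p\le4$, and $n\le28$.
Otherwise, $k\le3$ and $\Gamma$ has no pentagons, so that $N\le24+3$.
\end{proof}

\section{Fibers of degree at most six}\label{S.astral}

This section and the next one are devoted to the following statement.

\begin{proposition}\label{prop.middle}
If $r>0$, then $N\le25$ for $D=10$ and $N\le24$ for $D\ge11$.
\end{proposition}

Assume the contrary. Fix one exceptional curve~$e$, and let $\Gamma$ consist
of~$e$ and all lines. Then, for each affine subgraph,
\begin{equation}\label{eq.t}
t\le s+p-9\quad(D=10),\qquad t\le s+p-8\quad(D\ge11),
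\end{equation}
with equality only if $N=26$ or $N=25$, respectively. All valencies are at
most~$5$: if $c$ had six neighbors~$a_i$, the class $3c+\sum a_i$ would have
square at least~$6$ and degree at most~$9$, contrary to~\eqref{eq.Hodge}.

\subsection{Fibers of degree at most five}

\begin{lemma}\label{lem.five}
Each affine subgraph of~$\Gamma$ has degree at least~$6$.
\end{lemma}

\begin{proof}
We have $s>0$ since $n>24$, and hence $p\le5$ by the valency bound. If $d\le4$,
then $s\le2$ and $t<0$. Let $d=5$, so that $p\le4$. We use
Lemma~\ref{lem.pencil}(3).

If $D\ge11$, then $s\ge4$. This forces $D=11$, $s=M=\deg B=4$, and $B^2=-8$. The
class $h-B-4F$ is a root whose product with~$F$ is~$1$, so it is effective. But
its degree is~$-2$.

If $D=10$, then $s=5$, $p=4$, the horizontal vertices are disjoint lines, and
$h-B\in\Q F$. Each of the $21$ vertical lines meets exactly one of the five
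sections. Hence each full fiber is a pentagon or a hexagon with five lines, met
by the sections in five distinct components. Such a fiber contributes at
least~$10$ to the sum of the left-hand sides of~\eqref{eq.height} over the ten
pairs of sections. The fiber of the last vertical line contributes a positive
amount, so the sum exceeds~$40$, a contradiction.
\end{proof}

Consequently, $\Gamma$ has girth at least~$6$, every subgraph $\tD_4$ consists
of lines, and
\begin{equation}\label{eq.ps}
p\le3\quad\text{and}\quad s\ge5\quad\text{for each affine subgraph.}
\end{equation}

\subsection{Astral graphs}

\begin{lemma}\label{lem.adjacent}
All valencies in $\Gamma$ are at most~$4$, and no two vertices of valency~$4$
are adjacent.
\end{lemma}

\begin{proof}
Let $c$ have five neighbors~$a_i$. By~\eqref{eq.ps}, there are two vertices
$x,x'$ at distance~$2$ from~$c$. The class $7c+3\sum a_i+x+x'$ has square at
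least~$30$ and degree at most~$24$, contrary to~\eqref{eq.Hodge}.

Thus, the horizontal vertices of any subgraph $\tD_4$ are pairwise disjoint
sections, and $t\ge1$ by Lemma~\ref{lem.pencil}(2). By~\eqref{eq.t},
\begin{equation}\label{eq.s}
s\ge7\quad(D=10),\qquad s\ge6\quad(D\ge11).
\end{equation}
Let $c,c'$ be adjacent vertices of valency~$4$, and let $a_1,\dots,a_6$ be their
other neighbors. By~\eqref{eq.s}, the $a_i$ have at least $m$ further neighbors
$x_1,\dots,x_m$, where $m=8$ if $D=10$ and $m=6$ if $D\ge11$. The class
$12(c+c')+5\sum a_i+\sum x_j$ has square at least $132+8m$ and degree at most
$54+m$. This contradicts~\eqref{eq.Hodge}.
\end{proof}

\begin{lemma}\label{lem.subcubic}
The graph $\Gamma$ is subcubic.
\end{lemma}

\begin{proof}
Let $\Sigma\cong\tD_4$ have center~$c$ and leaves $a_1,\dots,a_4$. Each leaf
meets at most two horizontal vertices. We first prove the following claim.

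\emph{One has $p=3$ and $t=1$, and all horizontal vertices are lines. They
include three pairs of siblings whose sum~$B$ has product~$1$ with each line of
some full fiber $\Sigma'\ne\Sigma$.}

Let $D\ge11$, and let $B$ be the sum of any six horizontal vertices. The class
$y:=h-B$ satisfies $y\cdot F=0$, $y\cdot c=1$, and $y^2=2D-2\deg B-12\ge-2$.
Hence $\deg B=6$ and $y$ is a root, supported on~$\Sigma$ modulo~$F$. The $a_i$
form an orthogonal basis of the corresponding subspace of $W\otimes\Q$, so
$\sum(y\cdot a_i)^2=4$. As $|y\cdot a_i|\le1$, the numbers $B\cdot a_i$ are
$2,2,2,0$. Since $B$ was arbitrary, $s=6$. Then $p=3$ and $t=1$, and the claim
follows because $y$ is orthogonal to the components of the other fibers.

Let $D=10$. By~\eqref{eq.s}, there are three pairs of siblings. Let $B$ be their
sum, and let $a_4$ be the remaining leaf. The class
\[
Z:=B+3F-c-a_4-h
\]
is orthogonal to~$\Sigma$, and one has $Z^2=10-2\deg B$ and $\deg Z=\deg B-4$.
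By~\eqref{eq.SD}, $\deg B\ne5$. So $\deg B=6$ and $Z$ is an effective root of
degree~$2$, with connected support in a single fiber. A horizontal
vertex~$\sigma$ at~$a_4$ has $Z\cdot\sigma=2-\deg\sigma$. It is a line, as
otherwise $Z+\sigma$ would violate~\eqref{eq.SD}.

Suppose that $s=8$. If $Z$ were in a full fiber, then its support, $a_4$, and
the two sections at~$a_4$ would contain a cycle of degree at most~$5$. Thus $Z$
is orthogonal to all components of full fibers. Since $t\ge1$, there is a second
full fiber. A line~$x$ in it has $B\cdot x=1$ for each of the four choices
of~$B$. This is impossible, as the sum of these four divisors is divisible
by~$3$. Hence $s=7$, $p=3$, $t=1$, and we take for~$\Sigma'$ a full fiber other
than~$\Sigma$ that does not contain~$Z$. The claim is proved.

It follows that $\rank\MW=1$ and $\rank R=17$. The lines of~$\Sigma'$ are simple
components, so there are six of them and $\Sigma'$ is of type $\I_6$ or~$\I_7$.
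The group $\MW$ maps onto the component group $(\Z/2)^2$ of~$\Sigma$, so its
torsion is $\Z/2$ or $(\Z/2)^2$. If $\Sigma'$ were of type~$\I_7$, the
contributions of an element of order~$2$ would add up to at most
$1+\frac{11}4<4$. Thus $\Sigma'$ is a hexagon.

If the torsion is $\Z/2$, then $\MW/2\MW$ is the component group of~$\Sigma$, and
siblings are congruent modulo $2\MW$. They meet $\Sigma'$ in vertices of the same
parity, so three pairs of siblings cannot meet each of the six vertices once.

Hence the torsion is $(\Z/2)^2$, and some $\tau$ of order~$2$ is trivial
at~$\Sigma'$. The fibers other than $\Sigma,\Sigma'$ have total Euler
number~$12$ and contribute~$3$ to~\eqref{eq.height}. So they are all
multiplicative and $\tau$ is nontrivial at each of them. Since $\rank R=17$,
they are the third full fiber, of type~$\I_6$, and three fibers of type~$\I_2$.
Each of the latter contains one vertex of~$\Gamma$: these are $e$ and two lines.

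Let $O$ be the zero section. Modulo $\Z F+2\NS(X)$, the class $2(\tau-O)$ is the
sum of two leaves of~$\Sigma$, three lines of the third full fiber, and one
component of each fiber~$\I_2$. The degree of this sum is congruent to
$2+3+1+1+0$ modulo~$2$. It is odd, whereas $\deg F$ is even, a contradiction.
\end{proof}

\subsection{Hexagons}

\begin{lemma}\label{lem.hexagon}
The girth of $\Gamma$ is at least~$7$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a hexagon. The horizontal vertices are sections through
distinct vertices of~$\Sigma$, so $5\le s\le6$ and $t\le1$.

Suppose that $t=0$. Then $\MW$ is finite and maps onto $\Z/6$. It is $\Z/6$ or
$\Z/2\oplus\Z/6$, and all singular fibers are multiplicative.
By~\eqref{eq.height}, the fibers~$\I_m$ at which an element of order~$2$
(respectively,~$3$) is nontrivial have $\sum m=16$ (respectively,~$18$).

Two sections through opposite vertices of~$\Sigma$ differ by an element of
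order~$2$. If they belong to~$\Gamma$, this element is nontrivial at each full
fiber, since $\Gamma$ is subcubic. Hence $p=2$, $s=6$, and the second full fiber
is $\I_m$ with $m\le10$. The six sections meet it in distinct components, so
$m=6$.

An element of order~$3$ is therefore nontrivial at a further fiber $\I_3$
or~$\I_6$, where sections from distinct opposite pairs meet distinct components.
At most one component is missing from~$\Gamma$, so at least four sections have a
neighbor in this fiber. Besides, the two sections of each opposite pair meet
distinct components of a fiber $\I_2$ or~$\I_4$, which gives three more edges.
In all, at least $12+4+3$ edges issue from six vertices, a contradiction.

Suppose that $t=1$, so that $D\ge11$, $N=25$, $s=6$, and $p=3$. The horizontal
vertices have no neighbors outside the full fibers. Let $B$ be their sum. The
class $y:=h-B$ is orthogonal to~$F$, and $y^2=2D-2\deg B-12$. If $e$ were
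horizontal, we would have $y\in\Q F$, although $y\cdot e=2$ and $y\cdot c=3$ for
the other horizontal vertices~$c$. So $\deg B=6$ and there are $19$ vertical
lines.

One of them, $x$, is not in a full fiber, and $y\cdot x=1$. Hence $D=11$ and $y$
is a root in the fiber of~$x$, modulo~$F$. It follows that the lines of the full
fibers meet sections and are simple. These fibers are thus cycles with six lines
each, and $x$ is the only other vertical line. As $\rank R\le18$, the fiber
of~$x$ has at most four components. Then the effective root $3F-y$ is a reduced
chain of degree~$2$ containing~$x$. It contains a second line, a contradiction.
\end{proof}

\begin{lemma}\label{lem.branch}
The vertex $e$ is not a branch vertex of a subgraph~$\tD_5$.
\end{lemma}

\begin{proof}
Such a subgraph has $d=6$. It has $p=1$, because $\Gamma$ has neither hexagons
nor subgraphs~$\tD_4$. Since $t\ge1$ and $s\le8$, we get $D\ge11$ and $s=8$.
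This contradicts $s\le36/(D-6)$.
\end{proof}

\section{Locally elliptic graphs}\label{S.le}

We continue the proof of Proposition~\ref{prop.middle}. Discarding lines if
necessary, we now let $\Gamma$ consist of~$e$ and exactly $25$ lines, so that
$t=s+p-8$. The graph is subcubic of girth at least~$7$, and \eqref{eq.ps} and
Lemma~\ref{lem.branch} still hold.

Each subgraph $\tD_5$ has $t\ge1$. An affine subgraph of degree~$6$ is a heptagon
through~$e$. One of degree~$7$ is a heptagon of lines, an octagon through~$e$,
or a subgraph $\tD_5$ with~$e$ as a leaf. We shall use the following
observation.
\begin{equation}\label{eq.leaf}
\text{If a subgraph $\tD_5$ contains~$e$, its pencil has a full heptagon.}
\end{equation}
Indeed, by Lemma~\ref{lem.branch}, $e$ is a leaf and its valency is at most~$2$.
So $d=7$, $s\le7$, and $p\ge2$.

\subsection{Heptagons}
The horizontal vertices of a heptagon are pairwise disjoint sections through
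distinct vertices.

\begin{lemma}\label{lem.heptagon}
Each heptagon $H\subset\Gamma$ consists of trivalent lines and has $s=7$,
$p=2$. If the second full fiber is also a heptagon, then $W\otimes\Q$ is spanned
by the two heptagons and the differences of the horizontal vertices.
\end{lemma}

\begin{proof}
Suppose that $\MW$ has an element of order~$7$. By~\eqref{eq.height} and
$\rank R\le18$, there are three fibers~$\I_7$, with contributions $\frac67$,
$\frac{10}7$, $\frac{12}7$, there are no other reducible fibers, and
$\MW=\Z/7$. The $21$ components and seven sections form the Coxeter graph~$C$,
which is trivalent of girth~$7$, and $\Gamma$ is $C$ with two vertices removed.

Consider the six paths $e,u,u'$ in~$C$. A removed vertex is equal or adjacent to
$u$ or~$u'$ for at most two of them. Hence $e$ lies in a subgraph
$\tD_5\subset\Gamma$. By~\eqref{eq.leaf}, the class of this fiber equals that of
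a heptagon. But the sum of the vertices of~$C$ has product~$1$ with each vertex,
so its products with these two fibers are $8$ and~$7$.

Thus $\MW$ has no $7$-torsion. As it maps onto $\Z/7$, it is infinite. So
$t\ge1$ and $p\ge2$, which implies $e\notin H$. If $p=2$, then $s=7$. If $p=3$,
then the full fibers have at least $7+7+6$ vertices and $s\ge6$; hence $s=6$ and
the full fibers are two heptagons and~$\tD_5$. In both cases $t=1$, and
$\MW/7\MW$ is cyclic.

Suppose that there are two full heptagons. For a suitable numbering, the section
through the $i$-th vertex of~$H$ meets the $ai$-th vertex of the other one. Here
$a\ne0,\pm1$, since $\Gamma$ is subcubic and has no hexagons. Choose $b$ so that
$(\Z/7)^\times=\{\pm1,\pm a,\pm b\}$. As $\frac67+\frac{10}7+\frac{12}7=4$, the
sections, projected away from both heptagons and renumbered by $i\mapsto bi$,
satisfy~\eqref{eq.simplex} with $m=7$. So their projected differences span a
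space of dimension $s-1$.

If $p=3$, this $5$-dimensional space lies in the sum of a space of dimension at
most~$3$, given by the four leaves of~$\tD_5$, and the line $\MW\otimes\Q$. This
is impossible. If $p=2$, we obtain $6+6+6=18$ independent vectors.
\end{proof}

\begin{lemma}\label{lem.D5}
No subgraph $\tD_5$ contains~$e$.
\end{lemma}

\begin{proof}
Otherwise, by~\eqref{eq.leaf} and Lemma~\ref{lem.heptagon}, there is a pencil
with full fibers $\Sigma\cong\tD_5$, $e\in\Sigma$, and a heptagon~$H$, and with
seven sections $c_i\in\Gamma$, $i\in\Z/7$, numbered along~$H$. The leaf~$e$ meets
one of them, say~$c_0$, and the other leaves meet two each.

By the girth condition, siblings meet $H$ at distance~$3$. So the pairs of
siblings are $\{c_1,c_4\}$, $\{c_2,c_5\}$, $\{c_3,c_6\}$. As no heptagon passes
through~$e$, the cousins of~$c_0$ are $c_2$ and~$c_5$.

The sections $c_3$ and $c_1$ lie on heptagons, so they are trivalent. Let $x$
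and~$x'$, respectively, be their neighbors outside $\Sigma\cup H$; these are
vertical. Two sections with such a common neighbor are remote and meet $H$ at
distance~$3$. If $x$ met~$c_0$, there would be a heptagon through~$e$. So, among
the~$c_i$, the vertex $x$ meets $c_3$ only, and $x'$ meets either $c_1$ only or
$c_1$ and~$c_5$.

Let $E\subset W\otimes\Q$ be the orthogonal complement of $\Sigma$ and~$H$, so
that $\dim E\le7$. The projection of $c_i-c_j$ to~$E$ has norm
$4-\contr_\Sigma-\contr_H$. It follows that the projections of the two triples
$c_i-c_{-i}$ and $c_i+c_{-i}-2c_0$, $i=1,2,3$, are orthogonal to each other.
Their Gram matrices with respect to the norm are
\[
G_-=\frac17\begin{pmatrix}11&-6&5\\-6&16&-4\\5&-4&15\end{pmatrix},\qquad
G_+=\begin{pmatrix}6&4&2\\4&4&2\\2&2&2\end{pmatrix},
\]
with inverses
\[
G_-^{-1}=\frac1{18}\begin{pmatrix}16&5&-4\\5&10&1\\-4&1&10\end{pmatrix},\qquad
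G_+^{-1}=\frac12\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&2\end{pmatrix}.
\]
These six vectors span a $6$-dimensional subspace $U\subset E$. The projection
of~$x$ to~$U$ has norm $\frac{10}{18}+1=\frac{14}9$. That of~$x'$ has norm
$\frac{16}{18}+\frac12=\frac{25}{18}$ in both cases. Thus the orthogonal
complement of $U$ in~$E$, a rational space of dimension at most~$1$, contains
vectors of norms $\frac49$ and~$\frac{11}{18}$. Their ratio is not a square, a
contradiction.
\end{proof}

Equivalently, $e$ is neither equal nor adjacent to a member of a pair of
adjacent trivalent vertices.

\begin{lemma}\label{lem.eight}
The girth of $\Gamma$ is at least~$8$.
\end{lemma}

\begin{proof}
Let $H$ be a heptagon. The second full fiber is an octagon through~$e$ or a
heptagon. In the first case, seven vertices of the octagon are trivalent,
contrary to Lemma~\ref{lem.D5}. In the second case, by Lemma~\ref{lem.heptagon},
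$e$ is horizontal or adjacent to a horizontal vertex, which is then trivalent.
Since all vertices of~$H$ are trivalent, this contradicts Lemma~\ref{lem.D5}
again.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop.middle}}
By Lemma~\ref{lem.sparse} and~\eqref{eq.ps}, there are two adjacent trivalent
vertices. A trivalent graph of girth at least~$8$ has at least
$2(1+2+4+8)=30$ vertices, so there is a subgraph $\Sigma\cong\tD_5$ with
$s\le7$. It has $d=8$, $p\ge2$, and $s\ge6$.

Siblings meet any other full fiber~$\Sigma'$ at distance at least~$4$. Hence
$\Sigma'$ is an octagon of lines, a $9$-gon through~$e$, or a subgraph $\tD_6$ in
which $e$ has multiplicity~$2$. If $p=3$, then $n\ge6+8+7+6>26$. Thus $p=2$ and
$s=7$.

If $\Sigma'\cong\tD_6$, each of its branch vertices is adjacent to a trivalent
leaf, contrary to Lemma~\ref{lem.D5}.

Let $\Sigma'$ be a $9$-gon, with $e$ in position~$0$. Exactly two of its
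vertices are bivalent. By Lemma~\ref{lem.D5}, they are in positions~$\pm1$, and
the section~$c_0$ through~$e$ is bivalent. The sections in positions $4$ and~$5$
can have no sibling other than~$c_0$, and only one of the seven sections has no
sibling. So the leaf of~$\Sigma$ adjacent to~$c_0$ is trivalent. This leaf and
its branch vertex define another subgraph $\tD_5$ with $s\le7$, for which $e$ is
horizontal. Replacing $\Sigma$ with it, we may assume that $\Sigma'$ is an
octagon.

By the girth condition, siblings meet the octagon in opposite vertices, and
cousins meet it in nonadjacent ones. Hence two sections at distance $1,2,3,4$
along~$\Sigma'$ are remote, cousins, remote, and siblings, respectively.
Projected away from $\Sigma$ and~$\Sigma'$, their difference has norm
$\frac{15}8$, $\frac32$, $\frac78$,~$2$. After the renumbering $i\mapsto3i$,
this is~\eqref{eq.simplex} with $m=8$.

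So $\Sigma$, $\Sigma'$, and the differences of the seven sections span a space
of dimension $5+7+6=18$, which is all of $W\otimes\Q$. Therefore $e$ is
horizontal or adjacent to a horizontal vertex. As seven vertices of~$\Sigma'$
are trivalent, this contradicts Lemma~\ref{lem.D5}. \qed

\section{Large degrees}\label{S.large}

\subsection{Models with $23$ lines}

\begin{proposition}\label{prop.22}
If $D\ge21$ and $r>0$, then $N\le22$.
\end{proposition}

\begin{proof}
Otherwise, let $\Gamma$ consist of an exceptional curve~$e$ and $23$ lines, so
that $t=s+p-6$. If $s=0$ for some affine subgraph, then all singular fibers are
full and multiplicative, and $23=pd$ with $p\ge6$, $d\ge3$. This is impossible,
so $s\ge1$ always.

By Lemma~\ref{lem.pencil}(3) we have $d\ge5$, and $d=5$ would give $s\le1$,
$p\le4$, and $t<0$. So all degrees are at least~$6$. Hence $p\le3$ and $s\ge3$,
which in turn gives $d\ge7$. Thus $\Gamma$ is subcubic of girth at least~$7$. A
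subgraph $\tD_5$ has $s\le3$ if $d=7$ and $s\le4$ if $d=8$. In particular, it has
$p\ge2$ and $t\le1$.

\smallskip
\emph{Case 1: there is $\Sigma\cong\tD_5$ with $t=1$.}
Then $d=8$, $s=4$, and $p=3$. Let $B$ be the sum of the horizontal vertices. The
class $y:=h-2B\in F^\perp$ has norm $32+4\deg B-2D\le6$, and its product with
each vertical line is odd. A full fiber is of type $\I_8$, $\I_9$, $\I_1^*$,
or~$\I_2^*$. It contains six or eight lines, four of which are pairwise disjoint.
The projection of~$y$ to the span of these twelve disjoint lines has norm at
least~$6$. Hence $\deg B=4$ and $y$ lies in this span. So all $19$ vertical lines
are in the full fibers, whereas the number of lines in these fibers is even.

\smallskip
\emph{Case 2: there is $\Sigma\cong\tD_5$ with $t=0$.}
Then $\MW\cong\Z/4$; let $\tau$ be a generator. Since $s\ge3$ and $\Gamma$ is
subcubic, $\MW$ injects into the component group of each full fiber. Hence
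$d=8$ and the full fibers are of types $\I_1^*$ or~$\I_8$. The contributions of
$(\tau,2\tau)$ at these are $(\frac54,1)$ and $(\frac32,2)$, respectively.

We claim that the fibers at which $\tau$ is nontrivial are $2\I_1^*+\I_8$. If
$p=3$, then in any other reducible fiber the horizontal vertices meet the only
component missing from~$\Gamma$, and the claim follows from~\eqref{eq.height}.
If $p=2$, then $s=4$, and at most four edges join the sections to fibers that
are not full. Such a fiber takes at least three of these edges if $\tau$ has
order~$4$ there, and at least two if it has order~$2$. By~\eqref{eq.height}
for~$2\tau$, there is a fiber of the first kind. Then there is no other fiber
of either kind, and \eqref{eq.height} determines its type, as claimed.

Since $\rank R=18$, the remaining singular fiber is of type~$\I_2$. It contains
one vertex $\theta\in\Gamma$. Let $B$ be the sum of all four sections and
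$y:=h-2B$. The products of~$y$ with the vertices of~$\Sigma$ are those of minus
the sum of the two branch vertices. So the image of~$y$ in $\MW=W/R$ is trivial
at~$\Sigma$, and hence $y\in R$.

In particular, $y\cdot\theta$ is even, so $\theta=e$. The fiber $\I_8$ has
degree~$8$ and at least seven components in~$\Gamma$, so all its components
$\theta_0,\dots,\theta_7$ are lines. Then the products $y\cdot\theta_i=\pm1$
alternate, and $\sum_i i\,(y\cdot\theta_i)\equiv4\bmod8$. For an element of~$R$,
this sum is divisible by~$8$, a contradiction.

\smallskip
\emph{Case 3: $\Gamma$ is sparse.}
By Lemmas~\ref{lem.sparse} and~\ref{lem.three}, there is a subgraph
$\Sigma\cong\tD_6$, and each such subgraph has $s=4$, $p=2$, $t=0$. Hence
$\MW\cong(\Z/2)^2$. The second full fiber is not a cycle, since the sections
would meet only two of its vertices. By~(T3) and $d\le10$, it is of
type~$\I_2^*$. So both full fibers consist of lines.

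The other singular fibers have total Euler number~$8$ and contribute~$6$ to
$\rank R$. They are $\I_2^*$, $2\I_4$, or $\I_6+\I_2$. In the last two cases,
each of the two fibers has two opposite components meeting two sections each.
In the first fiber ($\I_4$ or $\I_6$), both components are in~$\Gamma$, as
otherwise one of them would have valency~$4$. The second fiber then gives a
section of valency~$4$. Thus there is a third fiber~$f$ of type~$\I_2^*$, with
six components in~$\Gamma$. If these six are lines, then so is the seventh, and
$e$ is a section, contrary to Lemma~\ref{lem.translation}.

We have shown that $e\in f$. Since $\Sigma$ was arbitrary, \emph{each subgraph
$\tD_6$ consists of lines, and each of its leaves meets a horizontal line.}

Let $a\in\Gamma$ be a leaf of~$f$. The section through~$a$ is trivalent and is at
distance~$2$ from a branch vertex of~$\Sigma$. So $a$ is a leaf of a
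subgraph~$\tD_6$, and both $a$ and the adjacent branch vertex of~$f$ are lines
of~$\Gamma$. This applies to at least three leaves. Hence $e$ is the middle
component of~$f$, and the missing component is a leaf. One branch vertex of~$f$
is then trivalent and is at distance~$2$ from a trivalent section. This gives a
subgraph $\tD_6$ containing~$e$, a contradiction.
\end{proof}

\subsection{Models with $22$ lines}

\begin{proposition}\label{prop.21}
If $D\ge51$, $r>0$, and $N\ge22$, then $D\equiv1\bmod3$.
\end{proposition}

Let $\Gamma$ consist of an exceptional curve~$e$ and $22$ lines, so that
$t=s+p-5$.

\begin{lemma}
Some affine subgraph of $\Gamma$ has $s=0$.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem.pencil} gives successively $d\ge7$, $p\le3$, $s\ge2$,
and $d\ge10$ for each affine subgraph. So $\Gamma$ is sparse of girth at
least~$10$. If $s=2$, then $p=3$ and each full fiber has seven vertices, contrary
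to Lemma~\ref{lem.three}. Hence $s\ge3$ and $d\ge11$ always. By
Lemmas~\ref{lem.sparse} and~\ref{lem.three}, there is $\Sigma\cong\tE_6$ with one
section at each leaf, $p=2$, and $t=0$. Thus $\MW\cong\Z/3$.

Let $T$ be the tree formed by $\Sigma$ and the three sections. Let $A$ be the
divisor with coefficient $22$ at the center of~$T$ and $15$, $9$, $4$ along each
arm. Then $A\cdot v=1$ for all $v\in T$, and $A^2=106$. If $e\in T$, then
$\deg A\le102$, contrary to~\eqref{eq.Hodge}. So $d=12$, and $A-h$ is a vector
of square $2D-106\ge-4$ in the negative definite lattice~$T^\perp$.

The second full fiber is of type $\I_{12}$ or $\mathrm{IV}^*$ and consists of
lines. It contains a chain of three lines orthogonal to~$T$. The product of
$A-h$ with each of them is~$-1$, so its projection to their span has
square~$-5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.21}]
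Take a pencil with $s=0$. Then $p\ge5$, so $d=3$ or~$4$, and each full fiber
contains exactly $d$ lines. As $d\nmid22$, there is a $24$-th fiber component.
Hence all singular fibers are multiplicative and all but one, $f_0$, are full.
Counting lines, we see that the missing component has degree~$2$. According to
the position of~$e$, the singular fibers are
\[
8\I_3\ \text{ or }\ 6\I_3+\I_4+\I_2\quad(d=3),\qquad
6\I_4\ \text{ or }\ 4\I_4+\I_5+\I_3\quad(d=4).
\]

We use discriminant groups, see~\cite{N}. The \emph{length} of a finite abelian
group is its minimal number of generators. Let $\tilde R$ be the primitive hull
of~$R$ in~$W$, and regard $G:=\tilde R/R$ as a code in the product of the
component groups. The lattice $\tilde R$ is even and has no roots outside~$R$.
It is primitive in the unimodular lattice $F^\perp/\Z F$ of rank~$20$, where now
$F^\perp\subset H^2(X;\Z)$. So its discriminant group has length at most
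$20-\rank R$.

A nonzero word of~$G$ supported on fibers of type~$\I_3$ has weight~$6$. In a
$2$-dimensional ternary code, each coordinate of the support is nonzero in six
of the eight nonzero words. Hence
\begin{equation}\label{eq.code}
\text{no subgroup $(\Z/3)^2\subset G$ is supported on at most seven fibers $\I_3$.}
\end{equation}

Suppose first that all singular fibers are of type~$\I_d$, so that $e\in f_0$.
Number their components $\theta_{f,i}$ cyclically. A word $(k_f)\in G$ is
represented by a class $\frac1d\bigl(\sum_{f,i}k_f\,i\,\theta_{f,i}+mF\bigr)$ with
$m\in\Z$. As its degree is an integer,
\[
\sum_fk_f\sum_{i=0}^{d-1}i\deg\theta_{f,i}\equiv0\bmod d.
\]
The inner sum is $\binom d2$ for $f\ne f_0$. For $f_0$ it is $\binom d2+j$, if
$e$ has index~$0$ and the conic has index $j\ne0$. For $d=4$, the sum $\sum k_f$
is even since $\tilde R$ is even. Hence, for both values of~$d$, the coordinate
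$k_{f_0}$ is not a unit modulo~$d$.

For $8\I_3$, the length condition gives $|G|\ge9$. As all words vanish at~$f_0$,
this contradicts~\eqref{eq.code}.

For $6\I_4$, it gives $|G|\ge16$. The $2$-torsion of~$G$ is a binary code of
length~$6$ and minimal weight at least~$4$. Such a code has dimension at
most~$2$, and in dimension~$2$ it has full support. So $G\cong(\Z/4)^2$ and some
word is odd at~$f_0$, a contradiction.

For $4\I_4+\I_5+\I_3$, the only possible nonzero word in the $2$-primary part
of~$G$ is $(2,2,2,2)$. The $2$-primary part of the discriminant group
of~$\tilde R$ has order at least~$64$ and exponent at most~$4$. Its length
exceeds~$2$, a contradiction.

There remains $6\I_3+\I_4+\I_2$. Lift $R$ to $\NS(X)$ by choosing two lines in
each fiber~$\I_3$, the curve~$e$ and its two neighbors in~$\I_4$, and the conic
in~$\I_2$. Let $h_0$ be the sum of $h$ and these sixteen curves. Then
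$h_0\perp R$, $h_0^2=2D+16$, and $h_0\cdot F=3$.

Suppose that $D\not\equiv1\bmod3$. Then the discriminant group of the
rank~$18$ lattice $S:=(\Z h_0+\Z F)\oplus R$ has $3$-primary part
$\Z/9\oplus(\Z/3)^6$, where $F/3$ generates the subgroup of order~$3$
in~$\Z/9$. This part has length~$7$, whereas the discriminant group of the
primitive hull~$\tilde S\subset H^2(X;\Z)$ has length at most~$4$. Each
generator of $\tilde S/S$ lowers the length by at most~$2$, so
$\tilde S/S\supset(\Z/3)^2$. This subgroup is represented by classes orthogonal
to~$F$. Since $F$ is primitive, it injects into~$G$, contrary
to~\eqref{eq.code}.
\end{proof}

\section{Proofs of the principal results}\label{S.proofs}

\subsection{Proof of Theorems~\ref{th.main} and~\ref{th.sing}}\label{s.proofs}
Theorem~\ref{th.sing} is the union of Propositions~\ref{prop.small},
\ref{prop.middle}, \ref{prop.22}, and~\ref{prop.21}.

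For $6\le D\le20$, $D\ne9$, its bounds do not exceed $\mc(D)$. For $D\ge21$ we
have $\mc(D)\ge21$, and $\mc(D)\ge22$ whenever $D\le50$ or $D\equiv1\bmod3$. So
$N\le\mc(D)$ if $r>0$. The case $r=0$ and the sharpness are given
by~\cite{D}. \qed

\subsection{Proof of Addendum~\ref{ad.main}}\label{s.examples}
The first assertion is immediate from Theorem~\ref{th.sing}. The others follow
from three constructions.

\smallskip
\emph{A model with $D=10$ and $25$ lines.}
By~\cite[Table~1]{D}, there is a smooth model with $25$ lines whose
N\'eron--Severi lattice~$S$ has $S^\perp\cong\mathbf U(5)\oplus\mathbf U$, where
$\mathbf U$ is the hyperbolic plane. Take a root $e\in\mathbf U$. The lattice
$S\oplus\Z e$ is primitive, so it is $\NS(X)$ for a $K3$-surface on which $h$ is
nef. By~\eqref{eq.Hodge}, and by~\eqref{eq.SD} for~$S$, this lattice
satisfies~\eqref{eq.SD}, its roots of degree~$0$ are $\pm e$, and its roots of
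degree~$1$ are those of~$S$. The latter are orthogonal to~$e$, hence
irreducible. Thus $N=25$ and $r=1$.

\smallskip
\emph{A model with $D=12$ and $24$ lines.}
Take the smooth model of degree~$28$ in~\cite[\S\,4.2]{D}, whose $28$ lines form
the Coxeter graph. Let $h$ be the sum of all lines but one,~$l$. Then $h^2=24$
and $h\cdot l=3$. The product of $h$ with each of the three neighbors of~$l$
is~$0$, and with each of the other $24$ curves it is~$1$. So $h$ is nef.
If~\eqref{eq.SD} failed, there would be a genus one pencil of degree at
most~$2$. By the inequality in Lemma~\ref{lem.pencil}(3), which holds for any
pencil, all $27$ curves of degree at most~$1$ would be fiber components. This is
impossible. Thus we have a model with $r>0$ and $N=24$.

\smallskip
\emph{Models with $22$ and $21$ lines.}
Consider the elliptic $K3$-surface
\[
y^2+a_1xy+a_3y=x^3,\qquad 27a_3=a_1^3-u^4v^2,
\]
where $a_1(u,v)$ is a general quadratic form. Its discriminant is
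$a_3^3u^4v^2$, and its singular fibers are $6\I_3+\I_4+\I_2$. Let $O$ be the
zero section, and let $\rho_f$ be the sum of the components of a singular
fiber~$f$ disjoint from~$O$. For $m\ge8$, put
\[
h:=3O+mF-\sum_f\rho_f.
\]
This class is effective and nonnegative on its components, hence nef, and
$D=3m-17$. The degrees of the fiber components are $(1,1,1)$, $(1,1,0,1)$, and
$(1,2)$. A pencil~$F'$ of degree at most~$2$ would give $(F+F')^2\ge2$ and
$\deg(F+F')\le5$, contrary to~\eqref{eq.Hodge}. So we have a model with $r>0$
and $N\ge22$ for each $D\equiv1\bmod3$, $D\ge7$.

Omitting the fiber~$\I_2$ from the sum, we obtain in the same way a model with
$D=3m-16$, $r>0$, and $N\ge21$. It remains to note that $\mc(D)=21$ if
$D\equiv11\bmod30$ and $D>45$. \qed

\end{document}
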